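\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{introexam}{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{thm}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cov}{cov}
\def\topto#1{\xrightarrow{#1}}

\begin{document}

\title[Bunches, fans and cliques]
{Bunches, fans and cliques --- A short proof of the
Berchtold--Hausen correspondence}
\author{Claude}
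\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchtold and Hausen showed that nondegenerate 2-complete toric
varieties are described by standard bunches of cones. We give a short
proof of their theorem which uses only textbook facts on cones and fans.
Bunches are the maximal cliques of a finite graph, and maximal fans are
those maximal cliques which contain certain prescribed vertices. The
lattice data of a standard bunch amount to a free subgroup of finite
index in the divisor class group. As a by-product, we classify all
standard bunches, free or not.
\end{abstract}

\maketitle

\section*{Introduction}

A toric variety can be recorded in two Gale dual ways. Its fan lists,
for each torus orbit, the invariant prime divisors containing that orbit.
The classes of the remaining invariant prime divisors span a cone in the
rational divisor class group, and any two of these cones overlap.
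Berchtold and Hausen axiomatized the second picture by their notion of a
\emph{bunch}. Their main result~\cite[Theorem~6.3]{BH} says that
standard bunches describe exactly the nondegenerate 2-complete toric
varieties, among them all complete ones.

The proof in~\cite{BH} passes from bunches to maximal projectable fans
in a bigger lattice, and from there to quotient fans. The way back uses
good quotients and reduced Cox constructions, for which existence and
lifting statements are needed. The convex geometric part was reworked
in~\cite[Theorem~2.2.1.14]{ADHL}, compare also~\cite{Ga} for spherical
varieties. These treatments deal with collections of cones subject to
closure conditions, which have to be followed through the duality. For a
family already closed under passing to faces, a Gale dual criterion for
being a fan is given in~\cite[Theorem~4.3]{Pa}; this criterion is not
concerned with maximality or with lattices.

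The present note replaces all intermediate objects by one finite graph.
Here is the idea. Given Gale dual configurations $v_1,\dots,v_n$ and
$w_1,\dots,w_n$, each subset $I\subset\{1,\dots,n\}$ defines two cones
$$
\sigma_I:=\cone(v_i;\ i\in I),
\qquad
\tau_I:=\cone(w_i;\ i\notin I).
$$
Join $I$ and $J$ by an edge if the relative interiors of $\tau_I$ and
$\tau_J$ meet. For order theoretic reasons, a bunch is the same as a
maximal clique of this graph. On the other side, every fan with the rays
$\cone(v_i)$ gives a clique containing all singletons $\{i\}$, and every
clique containing all singletons \emph{lies inside} the clique of such a
fan. So the maximal objects agree. We never have to decide which
nonmaximal cliques come from fans, and this is why no closure condition
has to be dualized.

\begin{introexam}
Take the weights $(w_1,\dots,w_4)=(1,1,-1,-1)$ in $\ZZ$. The $v_i$
satisfy $v_1+v_2=v_3+v_4$ and span a cone over a square. Nine subsets $I$
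have $\tau_I=\QQ$ and are joined to all others. The remaining seven form
three cliques with no edges between them:
$$
\{34,\,134,\,234\},\qquad \{12,\,123,\,124\},\qquad \{1234\}.
$$
Thus there are three maximal cliques. As bunches, they consist of the
single cone $\QQ_{\ge0}$, $\QQ_{\le0}$ and $\{0\}$, respectively. As fans,
they are given by the two triangulations of the square and by the
undivided square.
\end{introexam}

It remains to account for the lattices. They turn out to encode just a
subgroup of the class group, and this observation takes the place of the
reduced Cox constructions. We obtain the theorem of Berchtold and Hausen
in a sharper form, see Theorem~\ref{main}:

\begin{introthm}
The assignment $\Theta\mapsto X_\Theta$ is a contravariant functor from
standard bunches to nondegenerate 2-complete toric varieties. Up to
isomorphism, standard bunches correspond bijectively to pairs $(X,K)$,
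where $X$ is such a variety and $K\subset\Cl(X)$ is a free subgroup of
finite index. The free standard bunches are those with $K=\Cl(X)$.
\end{introthm}

Several ingredients are known. Lemma~\ref{sign} is the Invariant
Separation Lemma \cite[Lemma~3.3]{BH} in coordinates; for this form and
its short proof compare \cite[Section~4]{Pa} and \cite[Section~6]{Zh}.
Matching maximal families of faces by means of that lemma is the
strategy of \cite[Section~4]{BH} and \cite[Section~2.2]{ADHL}. Cliques
of properly intersecting simplices are familiar from the enumeration of
triangulations, see \cite[Section~9]{Ra}. The embedding $K\subset\Cl(X)$
appears in \cite[Proposition~9.1]{BH}, after the main theorem, and
lattices between principal and Weil divisors were used
in~\cite[Section~3]{AHS} to classify quotient presentations. Our
contribution is the shortcut in Lemma~\ref{fans} and the use of the
subgroup $K$ to prove and sharpen the theorem. No result of these papers
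is assumed below.

\tableofcontents

\section{Fans and bunches}

This section collects the textbook facts we use and the definitions
from~\cite{BH} needed to state the theorem. General references are
\cite{Fu} and~\cite{CLS}.

Cones are convex polyhedral cones in rational vector spaces. We write
$\tau^\circ$ for the relative interior of a cone $\tau$ and $\lin(\tau)$
for its linear span. Two cones \emph{overlap} if their relative interiors
meet.

\begin{rem}\label{convex}
Cones have the following elementary properties.
\begin{enumerate}
\item The relative interior of $\cone(x_1,\dots,x_r)$ consists of the
sums $\sum a_ix_i$ with all $a_i>0$. Each face is generated by the $x_i$
it contains.
\item If $\sigma\cap\sigma'$ is a face of $\sigma$ and of $\sigma'$, then
some linear form $u$ is nonnegative on $\sigma$, nonpositive on
$\sigma'$, and satisfies
$\sigma\cap u^\perp=\sigma\cap\sigma'=\sigma'\cap u^\perp$.
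\item If $\tau\subset\tau'$, then $\tau^\circ$ lies in the relative
interior of some face of $\tau'$.
\item If finitely many strictly convex cones meet pairwise in common
faces, then their faces form a fan.
\end{enumerate}
For (i) and (ii) see \cite[Section~1.2]{Fu} and
\cite[Lemma~1.2.13]{CLS}. In (iii), take the smallest face containing
$\tau$, and note that any face meeting $\tau^\circ$ contains $\tau$. For
(iv), note that a face of $\sigma$ and a face of $\sigma'$ intersect in a
face of $\sigma\cap\sigma'$.
\end{rem}

Toric varieties are normal and defined over an algebraically closed
field $\KK$ of characteristic zero. All their morphisms are understood to
be toric, so that $\Delta\mapsto X_\Delta$ is an equivalence from fans to
toric varieties. A toric variety $X$ is \emph{nondegenerate} if it has no
factor $\KK^*$. It is \emph{2-complete} if every toric open embedding
$X\subset X'$ with complement of codimension at least two is an
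isomorphism. We call a fan \emph{maximal} if it is not a proper subfan of
a fan with the same rays.

\begin{rem}\label{toric}
Let $\Delta$ be a fan in a lattice $N$ with dual lattice $M$, and let
$v_1,\dots,v_n$ be the primitive generators of its rays.
\begin{enumerate}
\item $X_\Delta$ is nondegenerate if and only if the $v_i$ span $N_\QQ$.
\item $X_\Delta$ is 2-complete if and only if $\Delta$ is maximal.
Indeed, toric open embeddings correspond to subfans, and the orbit of a
cone $\sigma$ has codimension $\dim(\sigma)$.
\item Let $X_\Delta$ be nondegenerate, and identify its group of
invariant Weil divisors with $\ZZ^n$. Then
$u\mapsto(u(v_1),\dots,u(v_n))$ embeds $M$ into $\ZZ^n$, and
$\Cl(X_\Delta)=\ZZ^n/M$, see \cite[Theorem~4.1.3]{CLS}.
\end{enumerate}
\end{rem}

A \emph{projected cone} $(E\topto{Q}K,\gamma)$ consists of a surjection
$Q$ of lattices and a full dimensional simplicial cone
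$\gamma\subset E_\QQ$. The images under $Q$ of the faces of $\gamma$ are
the \emph{projected faces}. We always write
$$
M:=\ker(Q),\qquad F:=\Hom(E,\ZZ),\qquad N:=\Hom(M,\ZZ),
$$
and $P\colon F\to N$ for the restriction map. For a face $\alpha$ of
$\gamma$, let $\alpha^*\subset F_\QQ$ be the cone of linear forms that are
nonnegative on $\gamma$ and vanish on $\alpha$.

\begin{defi}\label{bunchdef}
A \emph{bunch} in $(E\topto{Q}K,\gamma)$ is a nonempty set $\Theta$ of
projected faces such that every projected face $\tau_0$ satisfies
$$
\tau_0\in\Theta
\iff
\emptyset\ne\tau_0^\circ\cap\tau^\circ\ne\tau^\circ
\ \text{ for all }\tau\in\Theta\setminus\{\tau_0\}.
$$
Among the faces of $\gamma$ whose image contains a member of $\Theta$,
the minimal ones form the \emph{covering collection} $\cov(\Theta)$.

A \emph{morphism} from $\Theta$ to a bunch $\Theta'$ in
$(E'\topto{Q'}K',\gamma')$ is a homomorphism $\Phi\colon E\to E'$ with
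$\Phi(\gamma)\subset\gamma'$ and $\Phi(M)\subset M'$ such that each
$\alpha'\in\cov(\Theta')$ contains $\Phi(\alpha)$ for some
$\alpha\in\cov(\Theta)$.
\end{defi}

\begin{defi}
Let $\gamma_1,\dots,\gamma_n$ be the facets of $\gamma$. A bunch $\Theta$
is \emph{standard} if
\begin{itemize}
\item[(S1)] $Q(\lin(\gamma_i)\cap E)=K$ holds for every $i$,
\item[(S2)] every $Q(\gamma_i)^\circ$ contains $\tau^\circ$ for some
$\tau\in\Theta$.
\end{itemize}
It is \emph{free} if $\gamma$ is generated by a lattice basis of $E$.
\end{defi}

For a bunch $\Theta$, let $\Delta(\Theta)$ be the set of all faces of the
cones $P(\alpha^*)$, where $\alpha\in\cov(\Theta)$. We shall see that
this is a fan in $N$ whenever $\Theta$ is standard. It is then the
quotient fan of \cite[Definition~6.2]{BH}, and the toric variety of
$\Theta$ is $X_\Theta:=X_{\Delta(\Theta)}$.

\section{The compatibility graph}

In this section, we fix a projected cone $(E\topto{Q}K,\gamma)$ and match
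its bunches with fans. We begin by choosing coordinates.

\begin{constr}\label{coord}
Let $f_i\in F$ be the primitive inner normal of the facet $\gamma_i$. The
$f_i$ form a basis of $F_\QQ$, so $(f_1,\dots,f_n)$ identifies $E$ with a
sublattice of finite index in $\ZZ^n$. We then have
$$
M\subset E\subset\ZZ^n,\qquad K=E/M,\qquad \gamma=\cone(e_1,\dots,e_n),
$$
and $f_i$ is the $i$-th coordinate. Put $v_i:=P(f_i)\in N$ and
$w_i:=Q(e_i)\in K_\QQ$. The $v_i$ span $N_\QQ$, and the $i$-th coordinate
of $u\in M_\QQ$ is $u(v_i)$. The faces of $\gamma$ are the cones
$\gamma_I:=\cone(e_i;\ i\notin I)$, where $I\subset\{1,\dots,n\}$, and we
set
$$
\sigma_I:=P(\gamma_I^*)=\cone(v_i;\ i\in I),
\qquad
\tau_I:=Q(\gamma_I)=\cone(w_i;\ i\notin I).
$$
\end{constr}

We say that a fan in $N$ is a \emph{fan on $v_1,\dots,v_n$} if it has
exactly $n$ rays, and these are $\cone(v_1),\dots,\cone(v_n)$. The result
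of this section is the following.

\begin{prop}\label{duality}
Suppose that all $v_i$ are nonzero. Then $\Theta\mapsto\Delta(\Theta)$ is
a bijection from the bunches satisfying {\rm(S2)} to the maximal fans on
$v_1,\dots,v_n$.
\end{prop}

We prove it by identifying both sides with the same set of cliques.

\begin{defi}
Two subsets $I,J\subset\{1,\dots,n\}$ are \emph{compatible} if $\tau_I$
and $\tau_J$ overlap. A \emph{clique} is a nonempty family of pairwise
compatible subsets. It is \emph{maximal} if no other clique contains it.
\end{defi}

Twice we shall use a trivial fact. If a subset of a partially ordered set
is \emph{cofinal}, that is, every element lies below or equals one of the
subset, then set and subset have the same maximal elements.

\begin{lemma}\label{sign}
$I$ and $J$ are compatible if and only if some $u\in M_\QQ$ satisfies
$$
u(v_i)>0\text{ for }i\in I\setminus J,\quad
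u(v_i)=0\text{ for }i\in I\cap J,\quad
u(v_i)<0\text{ for }i\in J\setminus I.
$$
\end{lemma}

\begin{proof}
By Remark~\ref{convex}~(i), the set $\tau_J^\circ-\tau_I^\circ$ consists
of the sums $\sum c_iw_i$ with $c_i$ positive on $I\setminus J$, zero on
$I\cap J$, negative on $J\setminus I$ and arbitrary elsewhere. Such a sum
vanishes if and only if $(c_1,\dots,c_n)$ lies in $M_\QQ$.
\end{proof}

For projected faces, write $\tau\le\tau'$ if
$\tau^\circ\subset(\tau')^\circ$. This implies $\tau\subset\tau'$ and
hence defines a partial order. If $\tau\le\tau'$, then every cone
overlapping $\tau$ overlaps $\tau'$. For a set $\Theta$ of projected
faces, put
$$
\cC(\Theta):=\{I;\ \tau\le\tau_I\text{ for some }\tau\in\Theta\}.
$$

\begin{lemma}\label{bunches}
The map $\Theta\mapsto\cC(\Theta)$ is a bijection from bunches to maximal
cliques. Moreover, $\cov(\Theta)$ consists of the faces $\gamma_I$ with
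$I$ maximal in $\cC(\Theta)$.
\end{lemma}

\begin{proof}
The two implications in Definition~\ref{bunchdef} say, respectively:
\begin{itemize}
\item[(a)] distinct members of $\Theta$ overlap and are incomparable
for $\le$,
\item[(b)] if $\tau_I$ overlaps all members of $\Theta$, then
$I\in\cC(\Theta)$.
\end{itemize}
Suppose that a nonempty $\Theta$ satisfies (a). Then $\cC(\Theta)$ is a
clique, and $\Theta$ is recovered as the set of $\le$-minimal cones among
the $\tau_J$ with $J\in\cC(\Theta)$. A cone overlaps all members of
$\Theta$ if and only if it overlaps all these $\tau_J$. So (b) says
exactly that the clique $\cC(\Theta)$ is maximal. In particular, our map
is well defined and injective.

Given a maximal clique $\cC$, let $\Theta$ consist of the $\le$-minimal
cones among the $\tau_J$ with $J\in\cC$. Then (a) holds, and the clique
$\cC(\Theta)$ contains $\cC$, hence equals it. Thus (b) holds as well,
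which proves surjectivity.

Finally, consider the family of all $I$ such that $\tau_I$ contains some
$\tau\in\Theta$. Its maximal members give $\cov(\Theta)$, and it includes
$\cC(\Theta)$. If $\tau\subset\tau_I$, then Remark~\ref{convex}~(iii)
and~(i) provide a face $\tau_J$ of $\tau_I$ with $\tau\le\tau_J$ and
$J\supset I$. So $\cC(\Theta)$ is cofinal in this family.
\end{proof}

For a fan $\Delta$ on $v_1,\dots,v_n$, put
$$
\cC(\Delta):=\{I(\sigma);\ \sigma\in\Delta\},
\qquad\text{where }
I(\sigma):=\{i;\ v_i\in\sigma\}.
$$
Each $\sigma\in\Delta$ is generated by its rays and so equals
$\sigma_{I(\sigma)}$. Hence, for two such fans, $\Delta\subset\Delta'$ is
equivalent to $\cC(\Delta)\subset\cC(\Delta')$.

\begin{lemma}\label{fans}
Suppose that all $v_i$ are nonzero. Then $\Delta\mapsto\cC(\Delta)$ is a
bijection from the maximal fans on $v_1,\dots,v_n$ to the maximal cliques
containing all singletons.
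\end{lemma}

\begin{proof}
For any fan $\Delta$ on $v_1,\dots,v_n$, the family $\cC(\Delta)$
contains all singletons. It is a clique, because for
$\sigma,\sigma'\in\Delta$ the form $u$ of Remark~\ref{convex}~(ii) has the
signs which Lemma~\ref{sign} requires for $I(\sigma)$ and $I(\sigma')$. So
it suffices to show that the $\cC(\Delta)$ are cofinal among the cliques
containing all singletons.

Let $\cC$ be such a clique. For $I,J\in\cC$, take $u$ as in
Lemma~\ref{sign}. It is nonnegative on $\sigma_I$, nonpositive on
$\sigma_J$, and its kernel cuts $\sigma_{I\cap J}$ out of both.
Therefore
\begin{equation}\label{meet}
\sigma_I\cap\sigma_J=\sigma_{I\cap J},
\quad\text{and this is a face of $\sigma_I$ and of $\sigma_J$.}
\end{equation}
Apply this to $J=\{i\}$. For $i\notin I$ it gives $v_i\notin\sigma_I$.
Thus $I(\sigma_I)=I$, and in particular the rays $\cone(v_i)$ are
pairwise distinct. For $i\in I$ it shows that $\cone(v_i)$ is a face of
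$\sigma_I$. Thus $\sigma_I$ is zero or has a strictly convex face, and so
it is strictly convex.

By~\eqref{meet} and Remark~\ref{convex}~(iv), the faces of the
$\sigma_I$, where $I\in\cC$, form a fan~$\Delta$. By
Remark~\ref{convex}~(i), its rays are exactly the
$\sigma_{\{i\}}=\cone(v_i)$. Finally, $I(\sigma_I)=I$ gives
$\cC\subset\cC(\Delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{duality}]
Condition (S2) says that $\cC(\Theta)$ contains all singletons. By
Lemmas~\ref{bunches} and~\ref{fans}, the equation
$\cC(\Theta)=\cC(\Delta)$ therefore defines a bijection between the two
sets in question. The maximal cones of $\Delta$ are the $\sigma_I$ with
$I$ maximal in this clique, that is, the $P(\alpha^*)$ with
$\alpha\in\cov(\Theta)$. So $\Delta=\Delta(\Theta)$.
\end{proof}

\section{Standard bunches and subgroups of the class group}

In this section, we take the lattices into account and prove the theorem.
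Its first sentence together with (i) and (ii) is
\cite[Theorem~6.3]{BH}; part (iii) is the sharper statement from which we
deduce (i) and (ii).

\begin{defi}
A \emph{marked variety} is a pair $(X,K)$, where $X$ is a nondegenerate
2-complete toric variety and $K\subset\Cl(X)$ is a free subgroup of
finite index. An \emph{isomorphism} of marked varieties is a toric
isomorphism matching the subgroups.
\end{defi}

\begin{thm}\label{main}
The assignment $\Theta\mapsto X_\Theta$ is a contravariant functor from
standard bunches to nondegenerate 2-complete toric varieties. It has the
following properties.
\begin{enumerate}
\item Up to isomorphism, each nondegenerate 2-complete toric variety, in
particular each complete one, is of the form $X_\Theta$.
\item The functor maps the isomorphism classes of free standard bunches
bijectively onto those of nondegenerate 2-complete toric varieties with
free class group.
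\item The lattice $K$ of a standard bunch $\Theta$ embeds canonically
into $\Cl(X_\Theta)$, and $\Theta\mapsto(X_\Theta,K)$ maps the
isomorphism classes of standard bunches bijectively onto those of marked
varieties.
\end{enumerate}
\end{thm}

The only preparation needed is to express the two lattice conditions in
the coordinates of Construction~\ref{coord}.

\begin{lemma}\label{lattice}
A bunch satisfies {\rm(S1)} if and only if all $v_i$ are primitive
in~$N$. It is free if and only if $E=\ZZ^n$.
\end{lemma}

\begin{proof}
The lattice $\lin(\gamma_i)\cap E$ is the kernel of the surjection
$f_i\colon E\to\ZZ$, and
$$
Q(\ker(f_i))=K\iff\ker(f_i)+M=E\iff f_i(M)=\ZZ.
$$
The last condition means that $v_i$ is primitive. If $\gamma$ is
generated by a basis of $E$, then the $f_i$ form the dual basis, so
$E=\ZZ^n$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Theta$ be a standard bunch. By Lemma~\ref{lattice} and
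Proposition~\ref{duality}, $\Delta(\Theta)$ is a maximal fan with the
primitive ray generators $v_1,\dots,v_n$, and these span $N_\QQ$. So
$X_\Theta$ is nondegenerate and 2-complete.

Let $\Phi$ be a morphism from $\Theta$ to a standard bunch $\Theta'$, and
let $\psi\colon N'\to N$ be dual to its restriction $M\to M'$. Given
$\alpha'\in\cov(\Theta')$, choose $\alpha\in\cov(\Theta)$ with
$\Phi(\alpha)\subset\alpha'$. For $f\in(\alpha')^*$ we have
$f\circ\Phi\in\alpha^*$, and hence $\psi$ sends $P'((\alpha')^*)$ into
$P(\alpha^*)$. So $\psi$ is a map of fans from $\Delta(\Theta')$ to
$\Delta(\Theta)$. Restricting and dualizing are functorial, which proves
the first sentence.

We turn to (iii). The inclusion $M\subset\ZZ^n$ of
Construction~\ref{coord} is the one of Remark~\ref{toric}~(iii). This
gives an embedding with finite cokernel, independent of the numbering of
the facets:
\begin{equation}\label{marking}
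K=E/M\ \subset\ \ZZ^n/M=\Cl(X_\Theta).
\end{equation}

Every marked variety $(X_\Delta,K)$ arises in this way. Indeed, let
$v_1,\dots,v_n$ be the primitive ray generators of $\Delta$, embed $M$
into $\ZZ^n$ as in Remark~\ref{toric}~(iii), and let $E\subset\ZZ^n$ be
the preimage of $K$. Then $E\to K$ and the positive orthant form a
projected cone. The $i$-th coordinate restricts to $v_i$ on $M$, so it
maps $M$, and hence $E$, onto $\ZZ$. Thus the coordinates are the
primitive inner normals $f_i$, and Construction~\ref{coord} returns the
given $M\subset E\subset\ZZ^n$ and $v_i$. Lemma~\ref{lattice} and
Proposition~\ref{duality} now provide a standard bunch $\Theta$ in this
projected cone with $\Delta(\Theta)=\Delta$.

Next, consider two standard bunches $\Theta$ and $\Theta'$, and the
condition that, after renumbering the facets, we have
\begin{equation}\label{same}
n=n',\qquad M=M',\qquad E=E',\qquad \Delta(\Theta)=\Delta(\Theta').
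\end{equation}
If it holds, then the marked varieties coincide, and so do the bunches
by Proposition~\ref{duality}. To finish (iii), we show that either kind
of isomorphism implies~\eqref{same}.

An isomorphism of bunches matches the primitive inner normals. After
renumbering, it thus preserves all coordinates, which gives $E=E'$ and
$M=M'$. The fans agree by functoriality. An isomorphism of marked
varieties comes from an isomorphism $N'\to N$ of the fans. After
renumbering, this sends $v_i'$ to $v_i$, so its dual $M\to M'$ preserves
all coordinates. Hence $M=M'$, the fans agree, and the induced map of
class groups is the identity of $\ZZ^n/M$. As it matches the markings, we
get $E=E'$.

Now (i) follows, since every finitely generated abelian group has a free
subgroup of finite index. By Lemma~\ref{lattice} and~\eqref{marking}, a
standard bunch $\Theta$ is free if and only if $K=\Cl(X_\Theta)$. So (ii)
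is the restriction of (iii) to the marked varieties of the form
$(X,\Cl(X))$.
\end{proof}

Our last example shows the information carried by the marking. In
particular, freeness of the bunches cannot be omitted from
Theorem~\ref{main}~(ii).

\begin{exam}
For $X=\PP^1$ we have $M=\ZZ\,(1,-1)\subset\ZZ^2$ and $\Cl(X)=\ZZ$. The
markings are the subgroups $d\ZZ$ with $d\ge1$, and no two of them are
isomorphic, as their indices differ. So the standard bunches defining
$\PP^1$ form an infinite sequence of isomorphism classes. The $d$-th one
is the bunch $\{\QQ_{\ge0}\}$ in the projected cone given by the positive
quadrant and
$$
E=\{(a,b)\in\ZZ^2;\ a+b\in d\ZZ\}\ \longrightarrow\ d\ZZ,
\qquad (a,b)\mapsto a+b.
$$
It is free only for $d=1$.
\end{exam}

\end{document}
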